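\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}

\begin{document}

\title[The identity component of Nori's group scheme]{On the identity component of Nori's fundamental group scheme of a curve}
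\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault, Hai and Sun showed that the identity component of Nori's fundamental group scheme maps onto the local fundamental group scheme $\pi^F$. For a smooth projective curve of genus at least two, we show that it maps onto $\pi^F\times G$ for every finite local quotient $G$ of the fundamental group scheme of the affine line. If the curve is defined over $\bar{\F}_p$, the same holds for every finite group scheme $G$ of height one.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a proper reduced connected scheme over a perfect field $k$ of characteristic $p>0$, with a rational point $x$. Nori's fundamental group scheme $\pi^N(X,x)$ \cite{N} has a largest pro-\'etale quotient $\pi^{\et}(X,x)$ and a largest pro-local quotient $\pi^F(X,x)$. Its identity component $L(X,x)$ is the kernel of the map to the former. Esnault, Hai and Sun prove in \cite[Theorem~4.1]{EHS} that
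\begin{equation}\label{1.1}
\pi^N(X,x)\to \pi^{\et}(X,x)\times\pi^F(X,x)
\end{equation}
is faithfully flat. An equivalent statement is that
\begin{equation}\label{1.2}
r^F: L(X,x)\to \pi^F(X,x)
\end{equation}
is faithfully flat. They describe the representation categories of $L(X,x)$ and of the common kernel $K(X,x)$ of \eqref{1.1} and \eqref{1.2} in terms of bundles on covers of $X$. These descriptions do not say which group schemes occur as quotients. We study this question for curves.

Assume from now on that $k$ is algebraically closed and that $X$ is a smooth projective curve of genus $g\ge2$. Then $K(X,x)\neq1$ (\cite[Remark~4.3]{EHS}, \cite{EH}), and Hai and dos Santos \cite{HdS} show that $\pi^{\et}(X,x)$ acts faithfully on $L(X,x)$. The proofs use the Jacobians of the \'etale covers of $X$, so they only see commutative quotients. Non-commutative local torsors have been constructed on particular curves (\cite{Pa}, \cite{dS}). For hyperelliptic curves over $\bar{\F}_p$ with $p\ge5$, Bogomolov and Tschinkel \cite{BT} construct \'etale covers dominating any given curve, along which one can pull torsors back. We know of no result in the literature which yields a prescribed non-solvable quotient of $L(X,x)$ for an arbitrary $X$.

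Our main result (Theorems \ref{thm5.1} and \ref{thm6.1}) is that \eqref{1.2} \emph{lifts to a faithfully flat homomorphism}
\begin{equation}\label{1.3}
L(X,x)\to \pi^F(X,x)\times G
\end{equation}
\emph{for a finite local $k$-group scheme $G$ in each of the following cases:}
\begin{itemize}
\item[(a)] \emph{$G$ is a quotient of $\pi^N(\A^1_k,0)$, and $X$ is arbitrary;}
\item[(b)] \emph{$G$ is arbitrary of height one, and $X$ is defined over $\bar{\F}_p$.}
\end{itemize}
In particular $G$ is a quotient of $K(X,x)$, and it is the monodromy group of a torsor on a finite \'etale cover of $X$. One may replace $G$ by a countable product of such groups (Corollary \ref{cor6.3}).

By work of Otabe \cite{Ot} and of Otabe, Tonini and Zhang \cite{OTZ}, case (a) contains all Frobenius kernels of simply connected semisimple groups and, for $p>5$, all non-abelian simple local group schemes (Corollary \ref{cor5.2}). Case (b) says that over $\bar{\F}_p$ every restricted Lie algebra occurs on an \'etale cover of every curve of genus at least two. It holds for all $p$ and uses no classification. The optimal statement would be \eqref{1.3} for all finite local $G$ and all $X$. We do not prove this; see Remark \ref{rmk6.4}.

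The proof has three steps. The first is a vanishing theorem: \emph{the group $H^1(X,\sL)$ is killed by a finite \'etale cover for every line bundle $\sL$ of positive degree} (Theorem \ref{thm3.1}). In the second step we deduce that some \'etale cover of $X$ carries a function $f$ with prescribed jets at finitely many points, which at each of its poles is very close to a $p^m$-th power (Proposition \ref{prop4.1}). In the third step we pull back a local torsor on $\A^1$ by $f$. Since Frobenius trivializes the torsor, the pull-back extends across the poles (Lemma \ref{lem2.2}). This gives (a).

The affine line has no non-trivial $\mu_p$-torsors, so (b) needs two more ingredients. One is a supply of logarithmic forms with a zero of high order, which we get from the Golod--Shafarevich inequality (Lemma \ref{lem6.2}). The other is a polynomial family of maximal tori in a restricted Lie algebra, constructed in Appendix \ref{appA}.

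\section{Torsors under local group schemes}

A \emph{curve} is a smooth connected curve over $k$, and a \emph{cover} is a connected finite \'etale cover. The letter $X$ always denotes a projective curve of genus $g\ge2$. We drop base points from the notation, and we call faithfully flat homomorphisms surjective.

Let $C$ be a curve, not necessarily projective, and let $G$ be a finite local group scheme. Each closed fiber of a $G$-torsor $P\to C$ has exactly one $k$-point. Hence isomorphism classes of $G$-torsors correspond to homomorphisms $\pi^N(C)\to G$ \cite[Chapter~II]{N}. The image of the homomorphism is the \emph{monodromy group} of $P$. It is the smallest subgroup scheme to which $P$ reduces.

For $q=p^m$ with $m\ge1$, let $\sO_C^{1/q}$ be the $\sO_C$-algebra of $q$-th roots of functions, and let $C^{1/q}$ be its spectrum. This algebra is locally free of rank $q$, and its formation commutes with \'etale pull-back. It is isomorphic to $F^m_*\sO_C$, where $F$ is the absolute Frobenius.

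Choose $q$ so that the relative Frobenius $G\to G^{(q)}$ is trivial. Then the relative Frobenius $P\to P^{(q)}$ is $G$-invariant and factors through $C$. Untwisting, we get a section of $P$ over $C^{1/q}$. It is the only one, because $C^{1/q}$ is reduced. By descent, giving $P$ amounts to giving a cocycle
\begin{equation}\label{2.1}
c_P\in G\big(\sO_C^{1/q}\otimes_{\sO_C}\sO_C^{1/q}\big),
\end{equation}
and $P$ reduces to $H\subset G$ if and only if $c_P$ has values in $H$.

For $y\in C(k)$ put $R_y=\sO_{C,y}^{1/q}/\fm_y\sO_{C,y}^{1/q}$. The $k$-point of the fiber $P_y$ identifies $P_y$ with $G$. The section over $C^{1/q}$ thus restricts to an element $j_y(P)\in G(R_y)$, which we call the \emph{jet} of $P$ at $y$.

\begin{lem}\label{lem2.1}
\begin{itemize}
\item[1)] All jets of $P$ lie in its monodromy group, and finitely many of them generate it.
\item[2)] Let $f:C'\to C$ be a morphism of curves and $y\in C'(k)$. Then $j_y(f^*P)$ is the image of $j_{f(y)}(P)$ under $R_{f(y)}\to R_y$. This map is an isomorphism if $f$ is \'etale at $y$. If $f^*\fm_{f(y)}\subset\fm_y^q$, then $j_y(f^*P)=1$.
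\end{itemize}
\end{lem}
\begin{proof}
1) The first claim follows from the uniqueness of the section. Let $H$ be the subgroup scheme generated by all jets. As $G$ is finite, finitely many jets generate $H$. The fiber of $c_P$ at $y$ is $(j_y\otimes1)^{-1}(1\otimes j_y)\in H(R_y\otimes_kR_y)$. So $c_P$ sends each function in the ideal of $H$ to a section of the vector bundle $\sO_C^{1/q}\otimes\sO_C^{1/q}$ which vanishes in every fiber. Such a section is zero, hence $P$ reduces to $H$.

2) The first two claims are clear. In the last case $R_{f(y)}\to R_y$ factors through $k$, and $G(k)=1$.
\end{proof}

The next lemma plays the role of Abhyankar's lemma for local torsors.

\begin{lem}\label{lem2.2}
Let $Q$ be a $G$-torsor on $\A^1$. There is an integer $N\ge1$ with the following property. Let $Y$ be a curve and $f\in k(Y)$. Assume that at each pole $y$ of $f$ one can write
\begin{equation}\label{2.2}
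f=h^q+\phi,\qquad h,\phi\in k(Y),\quad \ord_y(h)\ge-1,\quad \ord_y(\phi)\ge qN.
\end{equation}
Then $f^*Q$ extends to a $G$-torsor on $Y$.
\end{lem}
\begin{proof}
Let $u$ be the coordinate of $\A^1$. The ring in \eqref{2.1} is $k[v,\delta]/(\delta^q)$, where $v=u^{1/q}\otimes1$ and $\delta=1\otimes u^{1/q}-u^{1/q}\otimes1$. A cocycle is trivial on the diagonal $\delta=0$. Hence for $b\in k[G]$ we have
$$c_Q(b)=b(1)+\sum_{i\ge1}c_{b,i}(v)\,\delta^i .$$
Since $k[G]$ has finite dimension, we can choose $N$ bounding the degrees of all the polynomials $c_{b,i}$.

Let $y$ be a pole of $f$, let $z$ be a uniformizer at $y$, and put $\Lambda=\sO_{Y,y}^{1/q}\otimes_{\sO_{Y,y}}\sO_{Y,y}^{1/q}$. The cocycle of $f^*Q$ is obtained by the substitution
$$v\mapsto (h+\phi^{1/q})\otimes1\in z^{-1}\Lambda,\qquad
\delta\mapsto 1\otimes\phi^{1/q}-\phi^{1/q}\otimes1\in z^N\Lambda .$$
The term $h$ cancels in the image of $\delta$ because it lies in $k(Y)$. So the cocycle has values in $G(\Lambda)$, and it defines an extension of $f^*Q$ across $y$.
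\end{proof}

Let $Y\to X$ be a Galois cover. By \cite[Theorem~2.10]{EHS}, $\pi^N(Y)$ is the kernel of the map from $\pi^N(X)$ to the Galois group. Hence the two group schemes have the same identity component, that is $L(Y)=L(X)$. A $G$-torsor on $Y$ therefore gives a homomorphism $\varphi:L(X)\to G$.

\begin{lem}\label{lem2.3}
Let $P$ be a $G$-torsor on $Y$ with monodromy group $G$. Assume that there is no normal subgroup scheme $H\neq G$ for which the $G/H$-torsor $P/H$ is pulled back from $X$. Then
$$(r^F,\varphi):L(X)\to\pi^F(X)\times G$$
is surjective.
\end{lem}
\begin{proof}
The quotient $\pi^N(Y)/L(X)$ is pro-\'etale. So a homomorphism from $\pi^N(Y)$ to a finite local group scheme has the same image as its restriction to $L(X)$. In particular $\varphi$ is surjective, and $H=\varphi(K(X))$ is normal in $G$.

By \eqref{1.2}, the map $L(X)\to G/H$ factors through $\pi^F(X)$, so it extends to $\psi:\pi^N(X)\to G/H$. Consider the homomorphism $\pi^N(Y)\to G/H\times G/H$ given by $\psi$ and by $P/H$. It sends $L(X)$ into the diagonal, hence it sends $\pi^N(Y)$ into the diagonal. Thus $P/H$ is pulled back from $X$, and $H=G$. The image of $(r^F,\varphi)$ therefore contains $1\times G$, and it maps onto $\pi^F(X)$.
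\end{proof}

\section{\'Etale covers kill the cohomology of line bundles of positive degree}

For a coherent sheaf $\sE$ on $X$ we use the same letter for its pull-backs to covers, and we put
$$H^1_\infty(X,\sE)=\varinjlim_Y H^1(Y,\sE),$$
where $Y$ runs over the pointed covers of $X$. This group does not change when $X$ is replaced by a cover. It is a right exact functor of $\sE$ and vanishes on torsion sheaves. A cohomology class \emph{dies} if it maps to zero in the limit.

\begin{thm}\label{thm3.1}
If $\sL$ is a line bundle of positive degree on $X$, then $H^1_\infty(X,\sL)=0$.
\end{thm}

We recall two facts. Let $Y$ be a projective curve of genus $g_Y$ and $p$-rank $\sigma_Y$. The largest subspace of $H^1(Y,\sO_Y)$ on which Frobenius acts bijectively is called the semisimple part. It has dimension $\sigma_Y$ and is spanned by $H^1_{\et}(Y,\F_p)$ \cite{Se}. So it is killed by the maximal abelian cover of exponent $p$.

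Next, by Raynaud's theorem \cite[Th\'eor\`eme~4.3.1]{R1}, for every large prime $\ell$ there is a cyclic cover $Y\to X$ of degree $\ell$ such that $\Pic^0(Y)/\Pic^0(X)$ is ordinary. Such a cover satisfies
\begin{equation}\label{3.1}
g_Y=1+\ell(g-1),\qquad g_Y-\sigma_Y\le g .
\end{equation}

The proof of the theorem uses three lemmas. The covers in the first one are of the kind considered by Raynaud in \cite{R1} and \cite{R2}. The count in the second one is borrowed from his proof of the theorem just quoted. The third one is a form of the continuous global generation of Pareschi and Popa \cite{PP}. We apply it to Frobenius direct images, whose Fourier--Mukai transforms were studied by Hacon and Patakfalvi \cite{HP}.

\begin{lem}\label{lem3.2}
Let $\deg\sL>0$. There are a cover $Y\to X$, an unramified morphism $a:Y\to A$ to an abelian variety, and an ample line bundle $\sM$ on $A$, such that $\sL\cong a^*\sM$ on $Y$.
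\end{lem}
\begin{proof}
By \eqref{3.1} some cover has positive $p$-rank, so some cover has degree divisible by $p$. The genus of the latter is $\equiv1\bmod p$. We may thus assume $p\nmid g$.

Let $\iota:X\to J$ be an Abel--Jacobi embedding. Let $\Theta$ be a symmetric line bundle defining the principal polarization, so that $\deg\iota^*\Theta=g$. Put $d=\deg\sL$. The map $\iota^*:\Pic^0(J)\to\Pic^0(X)$ is an isomorphism of divisible groups. Hence
$$\sL^g\cong\iota^*(\Theta^d\otimes\alpha^g)\quad\text{for some }\alpha\in\Pic^0(J).$$
Put $\sM=\Theta^{gd}\otimes\alpha^g$. It is ample, and $[g]^*(\Theta^d\otimes\alpha^g)\cong\sM^g$. A connected component $X_1\subset J$ of $[g]^{-1}(\iota(X))$ is a cover of $X$. On $X_1$ the order of the line bundle $\sL\otimes\sM^{-1}$ divides $g$. As $p\nmid g$, this line bundle is trivial on a cover $Y\to X_1$. We take for $a$ the composite $Y\to X_1\subset J$.
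\end{proof}

\begin{lem}\label{lem3.3}
Let $B$ be an abelian variety of dimension $b\ge1$, let $U\subset B$ be a dense open set, and let $q$ be a power of $p$. The points $\beta$ of finite order prime to $p$ whose whole orbit under $[q]$ lies in $U$ are Zariski dense.
\end{lem}
\begin{proof}
Since $U$ can be shrunk, it is enough to find one such point. Let $H$ be a symmetric very ample line bundle. Let $Z$ be an irreducible component of $B\setminus U$, of dimension $\delta<b$, and let $\nu$ be prime to $p$. Choose $\delta$ members of $|H|$ through $0$ whose common intersection with $[\nu](Z)$ is finite. Their inverse images under $[\nu]$ lie in $|H^{\nu^2}|$, contain $B[\nu]$, and cut $Z$ in a finite set. So $Z\cap B[\nu]$ has at most $\nu^{2\delta}(H^\delta\cdot Z)$ points. Altogether at most $c\,\nu^{2b-2}$ points of $B[\nu]$ lie outside $U$, with $c$ independent of $\nu$.

Take $\nu=q^e-1$. Then $[q]$ permutes the $\nu^{2b}$ points of $B[\nu]$ with orbits of length at most $e$. At most $ec\,\nu^{2b-2}$ points have an orbit which leaves $U$. For large $e$ this number is less than $\nu^{2b}$.
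\end{proof}

\begin{lem}\label{lem3.4}
Let $\sF$ be a coherent sheaf on an abelian variety $A$ such that $H^i(A,\sF\otimes\beta)=0$ for all $i>0$ and all $\beta\in\hat A=\Pic^0(A)$. Let $\Sigma\subset\hat A(k)$ be Zariski dense. Then the images of the morphisms $\beta\to\sF$ with $\beta\in\Sigma$ generate $\sF$.
\end{lem}
\begin{proof}
Otherwise there are a closed point $t$ and a non-zero morphism $\lambda:\sF\to k(t)$ which kills all these images. The Fourier--Mukai transforms of $\sF$ and of $k(t)$ are vector bundles on $\hat A$ placed in degree $0$. The fiber of the transform $\hat\lambda$ at $\beta^{-1}$ is the map $\Hom(\beta,\sF)\to\Hom(\beta,k(t))$. It vanishes for $\beta\in\Sigma$, so $\hat\lambda=0$. This is impossible, because the transform is an equivalence of derived categories \cite[Theorem~2.2]{Mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
As $X$ is arbitrary, it suffices to show that the classes in $H^1(X,\sL)$ die. For this we may replace $X$ by a cover. By Lemma \ref{lem3.2} we may thus assume $\sL=a^*\sM$, with $a:X\to A$ unramified and $\sM$ ample. For $\beta\in\hat A(k)$ and $n\ge1$ consider the Frobenius pull-back
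$$\Phi^n_\beta:H^1(X,a^*\beta)\to H^1(X,a^*\beta^{p^n}).$$
Up to a semilinear identification of the target, it is the map on $H^1$ induced by $a^*\beta\to a^*\beta\otimes F^n_*\sO_X$. These maps are the fibers of a morphism of coherent sheaves on $\hat A$. So $\Phi^n_\beta$ has constant rank $r_n$ on a dense open set $U_n$. Since $r_{n+1}\le r_n$, we can fix $n$ with $r_n=r_{2n}$. Put $q=p^n$, and let $\Sigma$ be the dense set given by Lemma \ref{lem3.3} for $U=U_n\cap U_{2n}$.

We claim that \emph{the image of $\Phi^n_\beta$ dies for every $\beta\in\Sigma$}. Put $\beta_i=\beta^{q^i}$ and let $I_i$ be the image of $\Phi^n_{\beta_i}$. It has dimension $r_n$. The image of $I_i$ under $\Phi^n_{\beta_{i+1}}$ is the image of $\Phi^{2n}_{\beta_i}$. It has dimension $r_{2n}=r_n$ and lies in $I_{i+1}$, so it equals $I_{i+1}$. Choose $e\ge1$ with $\beta_e\cong\beta$, so that $I_e$ is identified with $I_0$. Let $Y$ be a cover on which $a^*\beta$ is trivial, and let $I\subset H^1(Y,\sO_Y)$ be the image of $I_0$. The isomorphisms of line bundles used here are unique up to scalars, so $F^{ne*}(I)=I$. Hence $I$ lies in the semisimple part, and the claim follows.

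Now put $\sF=F^n_*\sM$ on $A$. For $i>0$ and $\beta\in\hat A(k)$ we have
$$H^i(A,\sF\otimes\beta)=H^i(A,\sM\otimes\beta^q)=0 .$$
By Lemma \ref{lem3.4} there is a surjection $\bigoplus_j\gamma_j\to\sF$ with finitely many $\gamma_j\in\Sigma$. Its components are adjoint to morphisms $s_j:\gamma_j^q\to\sM$.

The natural map $a^*F^n_*\sM\to F^n_*\sL$ is surjective. Indeed each local ring of $X$ is generated over its subring of $q$-th powers by a uniformizer, which can be pulled back from $A$ since $a$ is unramified. We get a surjection
$$\bigoplus_ja^*\gamma_j\longrightarrow\bigoplus_jF^n_*(a^*\gamma_j^q)\xrightarrow{\ (s_j)\ }F^n_*\sL .$$
On a curve it remains surjective after applying $H^1$. Thus
$$H^1(X,\sL)=\sum_j s_j\big({\rm im}\,\Phi^n_{\gamma_j}\big),$$
and the right hand side dies by the claim.
\end{proof}

\section{Functions which are close to $q$-th powers at their poles}

Here we construct the functions to which Lemma \ref{lem2.2} will be applied.

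\begin{prop}\label{prop4.1}
Let $q=p^m$ with $m\ge1$, let $N,e\ge1$, let $x\in X(k)$, and let $w_0,\dots,w_r\in\sO_{X,x}$. There are a Galois cover $Y\to X$, points $y_0,\dots,y_r$ of $Y$ above $x$, and $f\in k(Y)$, such that
\begin{itemize}
\item[1)] $f$ is regular at $y_i$ and $f-w_i\in\fm_{y_i}^e$ for all $i$;
\item[2)] every pole of $f$ lies above $x$ and satisfies \eqref{2.2}.
\end{itemize}
\end{prop}

Put $B_q=\sO^{1/q}/\sO$. It is a vector bundle of rank $q-1$. We need the vanishing of $H^1_\infty$ for its slightly negative twists.

\begin{lem}\label{lem4.2}
There is an $\varepsilon>0$, depending only on $X$ and $q$, with the following property. If $Y\to X$ is a cover of degree $d$ and $\lambda$ is a line bundle on $Y$ with $\deg\lambda>-\varepsilon d$, then $H^1_\infty(Y,B_q\otimes\lambda)=0$.
\end{lem}
\begin{proof}
We first show that on some cover $Z$ the bundle $B_p$ has an invertible subsheaf $\sL$ of positive degree. For this purpose we may assume, by \eqref{3.1}, that $X$ carries a line bundle $M$ of order $p$. A line bundle which is trivialized by a Galois cover comes from a character of the Galois group, so its order is prime to $p$. Hence $H^0(Z,M)=0$ for every cover $Z$. As $F^*M$ is trivial, $M\otimes\sO^{1/p}\cong\sO^{1/p}$, and there is an exact sequence
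\begin{equation}\label{4.1}
0\to M\to\sO^{1/p}\to M\otimes B_p\to0 .
\end{equation}

Take a cover $Y_1$ as in \eqref{3.1}, and let $Z\to Y_1$ be the maximal abelian cover of exponent $p$. The map $H^1(Y_1,\sO)\to H^1(Z,\sO)$ has rank at most $g$, and so does $H^1(Y_1,\sO^{1/p})\to H^1(Z,\sO^{1/p})$. On the other hand $H^1(Y_1,M)$ has dimension $g_{Y_1}-1$. It injects into $H^1(Z,M)$ by the Hochschild--Serre spectral sequence, since $H^0(Z,M)=0$. So the kernel of $H^1(Z,M)\to H^1(Z,\sO^{1/p})$ has dimension at least $g_{Y_1}-1-g$. By \eqref{4.1},
$$\dim H^0(Z,M\otimes B_p)\ge g_{Y_1}-1-g .$$
For large $\ell$ this exceeds the rank $p-1$. Then some non-zero section vanishes at a point $z\in Z$, which gives an injection $\sL=M^{-1}(z)\to B_p$.

Next we treat $q=p$. Let $\sE_1\subset\sO_Z^{1/p}$ be the inverse image of $\sL$. Locally $\sE_1=\sO_Z\oplus\sO_Z\theta$ with $\theta\notin k(Z)$, so $1,\theta,\dots,\theta^{p-1}$ is a basis of $k(Z)^{1/p}$ over $k(Z)$. Let $\sE_i\subset\sO_Z^{1/p}$ be the image of ${\rm Sym}^i\sE_1$. Then $\sE_0=\sO_Z$, the sheaf $\sO_Z^{1/p}/\sE_{p-1}$ is torsion, and
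$$\sE_i/\sE_{i-1}\cong\sL^i\qquad(1\le i\le p-1).$$
Put $\varepsilon_1=1/\deg(Z/X)$, with $X$ the original curve. If $\deg\lambda>-\varepsilon_1d$, all the $\sL^i\otimes\lambda$ have positive degree on a cover dominating $Y$ and $Z$. Theorem \ref{thm3.1} then gives $H^1_\infty(Y,B_p\otimes\lambda)=0$.

In general $B_q$ is filtered by the sheaves $\sO^{1/p^{j+1}}/\sO^{1/p^j}$ with $0\le j<m$. Raising to the power $p^j$ identifies $(\sO^{1/p^{j+1}}/\sO^{1/p^j})\otimes\lambda$ with $B_p\otimes\lambda^{p^j}$ as a sheaf of abelian groups, compatibly with covers. So $\varepsilon=\varepsilon_1/q$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
Put $n=e(r+1)$. Choose a cover $X_1\to X$ whose degree $d$ satisfies $d\ge n+r+2$ and $\varepsilon d>N(n+1)+n$. In the fiber above $x$ choose distinct points $x_0,\dots,x_r$ and $n+1$ further points. Let $D$ be the sum of the latter, and let $S=e\sum_ix_i$. On $X_1$ consider the sheaf
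$$\sE=\sO(D)+\sO(-ND)\otimes\sO^{1/q}\ \subset\ \sO(D)\otimes\sO^{1/q}.$$
It agrees with $\sO^{1/q}$ outside $D$, and there is an exact sequence
$$0\to\sO(D-S)\to\sE(-S)\to B_q(-ND-S)\to0 .$$
We have $\deg(D-S)=1$ and $\deg(ND+S)<\varepsilon d$. By Theorem \ref{thm3.1} and Lemma \ref{lem4.2}, $H^1_\infty(X_1,\sE(-S))=0$.

The germs $w_i^{1/q}$ at the points $x_i$ define a section of $\sE/\sE(-S)$. Its image in $H^1(X_1,\sE(-S))$ is killed by a cover $Y\to X_1$, which we may take Galois over $X$. So the pull-back of this section lifts to some $\theta\in H^0(Y,\sE)$. Put $f=\theta^q$ and choose $y_i$ above $x_i$. Then 1) holds. The poles of $f$ lie above $D$. At such a point $y$ we have $\theta=h+\theta'$ with $h\in\fm_y^{-1}$ and $\theta'\in\fm_y^N\sO_{Y,y}^{1/q}$. Taking $q$-th powers gives \eqref{2.2}.
\end{proof}

\section{The identity component surjects onto the local monodromy groups of the affine line}

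\begin{thm}\label{thm5.1}
Let $X$ be a smooth projective curve of genus at least two over an algebraically closed field $k$ of characteristic $p>0$. Let $G$ be a finite local quotient of $\pi^N(\A^1_k)$. Then there is a homomorphism $\varphi:L(X)\to G$, given by a $G$-torsor on a Galois cover of $X$, such that
$$(r^F,\varphi):L(X)\to\pi^F(X)\times G$$
is faithfully flat.
\end{thm}
\begin{proof}
Let $Q$ be a $G$-torsor on $\A^1$ with monodromy group $G$. Take $q$ as in Section 2 and $N$ as in Lemma \ref{lem2.2}. By Lemma \ref{lem2.1} there are $a_1,\dots,a_r\in k$ such that the jets $j_{a_i}(Q)$ generate $G$. Let $z$ be a uniformizer at a point $x\in X(k)$. We apply Proposition \ref{prop4.1} with
$$e=q,\qquad w_0=0,\qquad w_i=a_i+z\quad(1\le i\le r).$$
By Lemma \ref{lem2.2}, $f^*Q$ extends to a $G$-torsor $P$ on $Y$. For $i\ge1$ the map $f$ is \'etale at $y_i$ and $f(y_i)=a_i$. By Lemma \ref{lem2.1}, the jets $j_{y_1}(P),\dots,j_{y_r}(P)$ generate $G$, while $j_{y_0}(P)=1$. In particular $P$ has monodromy group $G$.

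Suppose that $P/H$ is the pull-back of a $G/H$-torsor $P_0$ on $X$. All the $y_i$ lie above $x$, so each $j_{y_i}(P/H)$ corresponds to $j_x(P_0)$ under $R_x\cong R_{y_i}$. The jet at $y_0$ is trivial, hence all of them are. As they generate $G/H$, we get $H=G$. Lemma \ref{lem2.3} now applies.
\end{proof}

\begin{cor}\label{cor5.2}
The conclusion of Theorem \ref{thm5.1} holds
\begin{itemize}
\item[1)] for every Frobenius kernel, of any height, of a simply connected semisimple group;
\item[2)] for every non-abelian simple finite local group scheme, if $p>5$.
\end{itemize}
In particular, every finite local group scheme is a subquotient of $\pi^F(Y)$ for some cover $Y$ of $X$.
\end{cor}
\begin{proof}
The groups in 1) are quotients of $\pi^N(\A^1)$ by \cite[Section~4]{Ot}, and those in 2) are by \cite[Theorem~1.4]{OTZ}. Every finite local group scheme embeds into a Frobenius kernel of some ${\rm SL}_n$.
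\end{proof}

\section{Group schemes of height one}

For curves coming from $\bar{\F}_p$ we can realize all group schemes of height one, including those which do not occur on the affine line.

\begin{thm}\label{thm6.1}
Let $X$ be as in Theorem \ref{thm5.1}, and assume that $X$ is defined over $\bar{\F}_p\subset k$. Then the conclusion of Theorem \ref{thm5.1} holds for every finite $k$-group scheme $G$ of height one.
\end{thm}

Such a $G$ is determined by its restricted Lie algebra $\fg$, and its subgroup schemes correspond to the restricted subalgebras. We use the following form of Cartier descent \cite[Theorem~5.1]{Ka}. For a curve $C$, the $G$-torsors on $C$ correspond bijectively to the forms
$$\omega\in H^0(C^{1/p},\Omega^1)\otimes\fg$$
for which the connection $d+\omega$ has zero $p$-curvature. The bundle attached to a representation $V$ of $G$ is the kernel of $d+\omega$ on $\sO_C^{1/p}\otimes V$. The correspondence is functorial in $C$ and in $G$. So the Lie algebra of the monodromy group is the smallest restricted subalgebra in which $\omega$ takes its values.

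A regular $1$-form on a projective curve is \emph{logarithmic} if it is of the form $du/u$, or equivalently if it is fixed by the Cartier operator. Logarithmic forms which are linearly independent over $\F_p$ are so over $k$. The next lemma is the only place where $\bar{\F}_p$ is needed. It rests on the unboundedness of $p$-ranks in Golod--Shafarevich towers, which Hajir \cite{Ha} used for class groups of number fields.

\begin{lem}\label{lem6.2}
Let $X$ be defined over $\bar{\F}_p$, and let $s,n\ge0$. There are a cover $Y\to X$, a point $y\in Y(k)$, and $s$ linearly independent logarithmic forms on $Y$ which vanish to order at least $n$ at $y$.
\end{lem}
\begin{proof}
We may assume $k=\bar{\F}_p$ and, by \eqref{3.1}, that $X$ has $p$-rank $\sigma\ge5$. The maximal pro-$p$ quotient $\Pi$ of $\pi_1(X,x)$ is free on $\sigma$ generators $\gamma_1,\dots,\gamma_\sigma$ \cite{Sh}. Choose a model of $(X,x)$ over a finite field $\F$. The Frobenius element $\tau\in{\rm Gal}(k/\F)$ acts on $\pi_1(X,x)$ and on $\Pi$. After enlarging $\F$ it acts trivially on the Frattini quotient of $\Pi$.

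Let $\Gamma$ be the quotient of $\Pi$ by the $\sigma$ relations $\tau(\gamma_i)=\gamma_i$. The projection $\rho:\pi_1(X,x)\to\Gamma$ satisfies $\rho\circ\tau=\rho$. Write $d(\cdot)$ for the minimal number of generators; then $d(\Gamma)=\sigma$. We use the Golod--Shafarevich inequality in Lubotzky's form (\cite{Lu}, \cite[Interlude~D]{DDMS}). It says that if a pro-$p$ group $\Gamma$ has $d(\Gamma)\ge2$, and $d(U)$ is bounded on its open subgroups $U$, then a presentation of $\Gamma$ on $d(\Gamma)$ generators needs at least $d(\Gamma)^2/4$ relations. Since $\sigma<\sigma^2/4$, our $\Gamma$ has an open subgroup $U$ with
$$d(U)\ge s+n[\F:\F_p].$$

The subgroup $\rho^{-1}(U)$ is stable under $\tau$. So the corresponding pointed cover $(Y,y)$ is defined over $\F$, and $\tau$ fixes the subspace $\Hom(U,\F_p)$ of $H^1_{\et}(Y,\F_p)$ pointwise. Serre duality identifies the $\F_p$-space of logarithmic forms on $Y$ with the dual of $H^1_{\et}(Y,\F_p)$, compatibly with $\tau$ \cite{Se}. An automorphism and its transpose have fixed spaces of the same dimension. Hence the logarithmic forms defined over $\F$ make up an $\F_p$-space of dimension at least $d(U)$. Their jets modulo $\fm_y^n$ lie in an $\F_p$-space of dimension $n[\F:\F_p]$. So the jet map has a kernel of dimension at least $s$.
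\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6.1}]
Let $t_1,\dots,t_s\in\fg[v^p]$ and $E\in\fg[v]$ be as in Proposition \ref{propA.1}. Let $N\ge2g$ bound their degrees in $v$. The curve $X^{1/p}$ has genus $g$ and is defined over $\bar{\F}_p$. Its covers are the curves $Y^{1/p}$, where $Y$ is a cover of $X$.

By Lemma \ref{lem6.2} there are a cover $X_1\to X^{1/p}$, a point $x_1\in X_1(k)$, and linearly independent logarithmic forms $\eta_1,\dots,\eta_s$ on $X_1$ which vanish to order at least $pN$ at $x_1$. Choose $e>2g$ so large that the $\eta_j$ remain linearly independent modulo $\fm_{x_1}^{e-1}$. Let $a_0,\dots,a_N\in k$ be distinct. We apply Proposition \ref{prop4.1} to $(X_1,x_1)$ with $q=p$, with $w_i=a_i$ for $0\le i\le N$, and with a uniformizer for $w_{N+1}$. After enlarging the resulting cover, we may write it as $Y^{1/p}$ with $Y\to X$ Galois. The condition at $y_{N+1}$ gives $df\ne0$. Put
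$$\omega=E(f)\,df+\sum_{j=1}^st_j(f)\,\eta_j .$$

The form $\omega$ is regular. Indeed a pole of $f$ lies above $x_1$ and has order at most $p$. There $E(f)$ and the $t_j(f)$ have poles of order at most $pN$, while $df=d\phi$ and the $\eta_j$ vanish to order at least $pN$.

The $p$-curvature of $d+\omega$ is zero. To see this, let $\partial=d/df$ and write $\eta_j=b_j\,df$. Then $\partial^p=0$, and $b_j^p+\partial^{p-1}(b_j)=0$ because $\eta_j$ is logarithmic. We have $(\partial+E(f))^p=0$. The $t_j(f)$ commute with $\partial+E(f)$ and with each other, and $t_j(f)^p=t_j(f)$. Applying \eqref{A.2} $s$ times, we get
$$\Big(\partial+E(f)+\sum_jb_jt_j(f)\Big)^p=\sum_j\big(b_j^p+\partial^{p-1}(b_j)\big)t_j(f)=0 .$$
So $\omega$ defines a $G$-torsor $P$ on $Y$.

Let $\fh\subset\fg$ be the Lie algebra of its monodromy group. For $0\le i\le N$ we have
\begin{equation}\label{6.1}
\omega\equiv\sum_jt_j(a_i)\,\eta_j\pmod{\fm_{y_i}^{e-1}} .
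\end{equation}
As $\omega$ has values in $\fh$, the choice of $e$ gives $t_j(a_i)\in\fh$ for all $i,j$. Since $\deg t_j\le N$, all coefficients of the $t_j$ lie in $\fh$. Then $E(f)\,df$ has values in $\fh$. Since $df\ne0$, the coefficients of $E$ lie in $\fh$ as well. These coefficients together span $\fg$, so $P$ has monodromy group $G$.

Suppose finally that $P/H$ is pulled back from $X$. Then the image $\bar\omega$ of $\omega$ in $\Omega^1\otimes{\rm Lie}(G/H)$ is pulled back from a regular form on $X^{1/p}$. By \eqref{6.1} that form has a zero of order at least $\min(e-1,pN)>2g-2$, so it vanishes. Thus $P/H$ is trivial and $H=G$. We conclude by Lemma \ref{lem2.3}.
\end{proof}

\begin{cor}\label{cor6.3}
Let $G_1,G_2,\dots$ be group schemes to each of which Theorem \ref{thm5.1} or Theorem \ref{thm6.1} applies. Then $r^F$ lifts to a faithfully flat homomorphism $L(X)\to\pi^F(X)\times\prod_iG_i$.
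\end{cor}
\begin{proof}
Suppose that a surjection $L(X)\to\pi^F(X)\times\prod_{i\le n}G_i$ has been constructed from torsors on a Galois cover $Y$. It factors through the surjection $L(X)=L(Y)\to\pi^F(Y)$. If $X$ is defined over $\bar{\F}_p$, so is $Y$. Applying the relevant theorem to $Y$ gives a surjection $L(X)\to\pi^F(Y)\times G_{n+1}$, which provides the next step. Now pass to the limit.
\end{proof}

\begin{rmk}\label{rmk6.4}
The purely inseparable Abhyankar conjecture (\cite{Ot}, \cite[Conjecture~1.3]{OTZ}) predicts that every finite local group scheme without non-trivial characters is a quotient of $\pi^N(\A^1)$. Theorem \ref{thm5.1} transfers each case of this conjecture to all projective curves of genus at least two. We do not know whether \eqref{1.3} can be achieved for every finite local $G$, nor whether the hypothesis on $X$ in Theorem \ref{thm6.1} can be dropped. We also leave open the stronger question whether every embedding problem for $L(X)$ with finite local groups has a surjective solution.
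\end{rmk}

\appendix
\section{Polynomial families of tori}\label{appA}

Let $\fg$ be a restricted Lie algebra of dimension $n$ over $k$. We view it as a restricted subalgebra of some $\mathfrak{gl}(V)$, so that the $p$-operation is the $p$-th power. We use a special case of Jacobson's formula. In an associative $\F_p$-algebra,
\begin{equation}\label{A.1}
(a+b)^p=a^p+b^p+(\ad a)^{p-1}(b)
\end{equation}
whenever the elements $(\ad a)^i(b)$, $i\ge0$, commute with each other.

Let $R$ be a commutative $k$-algebra with a derivation $\partial$ such that $\partial^p=0$. For $E\in\fg\otimes R$, the operator $\Psi(E)=(\partial+E)^p$ on $V\otimes R$ is an element of $\fg\otimes R$, and it commutes with $\partial+E$. If $w\in\fg\otimes R$ commutes with $\partial+E$ and $b\in R$, then \eqref{A.1} gives
\begin{equation}\label{A.2}
\Psi(E+bw)=\Psi(E)+b^pw^p+\partial^{p-1}(b)\,w .
\end{equation}

\begin{prop}\label{propA.1}
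Let $\partial=d/dv$. There are $t_1,\dots,t_s\in\fg[v^p]$ and $E\in\fg[v]$ such that
$$t_j^p=t_j,\qquad [t_i,t_j]=0,\qquad [t_j,E]=0,\qquad \Psi(E)=0,$$
and such that the coefficients of the $t_j$ and of $E$ span $\fg$.
\end{prop}

The main step of the proof is the toral switching of Winter, Wilson and Premet (see \cite[Section~2]{PS}), carried out over a polynomial ring.

\begin{proof}
Let $s$ be the largest dimension of a torus in $\fg$. A \emph{family} over a polynomial ring $R$ in finitely many variables over $k$ is a tuple $(t_1,\dots,t_s)$ of commuting elements of $\fg\otimes R$ with $t_j^p=t_j$, linearly independent over $\F_p$. Constant families exist, since $k$ is algebraically closed.

If $t=t^p$ vanishes at a closed point $a$ of ${\rm Spec}\,R$, then $t\in\bigcap_i\fg\otimes\fm_a^{p^i}=0$. So the $t_j(a)$ are linearly independent over $\F_p$, hence over $k$, and they span a maximal torus $\ft(a)$. In particular $\ft_R=\sum_jRt_j$ is a subbundle of $\fg\otimes R$. There is a decomposition into simultaneous eigenspaces for the $\ad t_j$,
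$$\fg\otimes R=\bigoplus_{\alpha\in\F_p^s}\fg_{R,\alpha},$$
compatible with base change. If $w\in\fg_{R,0}$, then $w(a)^{p^n}$ is semisimple and commutes with $\ft(a)$, so it lies in $\ft(a)$. Therefore
\begin{equation}\label{A.3}
w^{p^n}\in\ft_R\qquad\text{for all }w\in\fg_{R,0}.
\end{equation}

Let $\fs$ be the smallest subspace of $\fg$ with $t_j\in\fs\otimes R$ for all $j$. It is spanned by the values $t_j(a)$. We choose the family so that $\dim\fs$ is maximal, and we claim that
\begin{equation}\label{A.4}
\fg_{R,\alpha}\subset\fs\otimes R\qquad\text{for all }\alpha\ne0 .
\end{equation}
After a change of basis over $\F_p$ we may assume $\alpha=(1,0,\dots,0)$. Let $0\ne x\in\fg_{R,\alpha}$ and put $m=n+1$. Then $x^p\in\fg_{R,0}$, and $x^{p^m}$ commutes with $x$. By \eqref{A.3},
$$x^{p^m}=\sum_{j\ge2}\phi_jt_j,\qquad\phi_j\in R .$$

Let $R_\infty$ be the perfect closure of $R$ and let $y$ be a new variable. Modulo the polynomials $\xi-\xi^p$ with $\xi\in yR_\infty[y]$ we have $cy^{p^i}\equiv c^{1/p^i}y$. The $s-1$ linear equations
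$$\sum_{i=0}^{s-1}z_i^{1/p^i}\,\phi_j^{1/p^{i+m}}=0\qquad(2\le j\le s)$$
in the $s$ unknowns $z_i^{1/p^i}$ have a non-zero solution in the domain $R_\infty$. Put $z=\sum_iz_iy^{p^i}\neq0$. Then there are $\xi_j\in yR_\infty[y]$ with $\xi_j-\xi_j^p=z^{p^m}\phi_j$. All coefficients of $z$ and of the $\xi_j$ lie in a polynomial ring $R'=R^{1/p^e}$. Put
$$t_1'=t_1+\sum_{i=0}^{m-1}(zx)^{p^i}+\sum_{j\ge2}\xi_jt_j\ \in\fg\otimes R'[y].$$
By \eqref{A.1}, $(t_1+zx)^p=t_1+zx+(zx)^p$. The remaining summands of $t_1'$ commute with $t_1$, with $x$ and with each other. Hence
$$(t_1')^p=t_1+\sum_{i=0}^{m-1}(zx)^{p^i}+\sum_{j\ge2}\big(z^{p^m}\phi_j+\xi_j^p\big)t_j=t_1' .$$
So $(t_1',t_2,\dots,t_s)$ is a family over $R'[y]$ which restricts to the old one at $y=0$. By maximality $t_1'\in\fs\otimes R'[y]$, and therefore $\sum_{i=0}^{m-1}z^{p^i}x^{p^i}\in\fs\otimes R'[y]$. The term of lowest degree in $y$ shows that a non-zero $R'$-multiple of $x$ lies in $\fs\otimes R'$. This proves \eqref{A.4}.

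Choose finitely many points at which the values of the $t_j$ span $\fs$, and a morphism ${\rm Spec}\,k[v^p]\to{\rm Spec}\,R$ passing through them. Pulling back, we get a family over $k[v]$ with $t_j\in\fg[v^p]$, with the same $\fs$, which still satisfies \eqref{A.4}. From now on $R=k[v]$. By \eqref{A.4} every fiber of $\fg_{R,0}$ maps onto $\fg/\fs$. So there are distinct $a_1,\dots,a_n\in k$ and an element $E\in\fg_{R,0}$ such that the $E(a_i)$ span $\fg/\fs$.

It remains to achieve $\Psi(E)=0$ while keeping these properties. Choose $b\in v^{p-1}+k[v^p]$ vanishing at all the $a_i$. Then $\partial^{p-1}(b)=-1$. The $t_j$ commute with $\partial+E$, so $\Psi(E)\in\fg_{R,0}$. Replacing $E$ by $E+b\Psi(E)$ does not change the $E(a_i)$, and by \eqref{A.2} it replaces $\Psi(E)$ by $b^p\Psi(E)^p$. After $n$ such steps, \eqref{A.3} gives $\Psi(E)=\sum_j\psi_jt_j$ with $\psi_j\in k[v]$. As $\Psi(E)$ commutes with $\partial+E$, in fact $\psi_j\in k[v^p]$.

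The additive map $k[v]\to k[v^p]$, $c\mapsto c^p+\partial^{p-1}(c)$, is surjective, by induction on the degree. Choose $c_j$ mapping to $-\psi_j$, and replace $E$ by $E+\sum_jc_jt_j$. This does not change the $E(a_i)$ modulo $\fs$, and now $\Psi(E)=0$ by \eqref{A.2}.
\end{proof}

\end{document}
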